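\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Hlog}{H^1_{\log}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}[1]{{\widehat{#1}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
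\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{Triangulordinary Local Conditions\\ over Arbitrary Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic,
with residue field $k$.  For perfect $k$, Pottharst showed that the
triangulordinary and Bloch--Kato local conditions agree if the
Frobenius slope $-1$ is avoided.  We compute the quotient of one
condition by the other for arbitrary $k$, with no slope hypothesis and
no semistability hypothesis.  We deduce that the two agree over every
$K$ if the slopes in $[-1,0)$ are avoided.  This is optimal: whenever
$k$ is imperfect, each rational slope in that interval gives a
crystalline Galois representation for which they differ.
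\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways to impose a local condition at $p$ on a
Selmer group.  Greenberg \cite{G} asks that a class become unramified
in a suitable quotient, while Bloch--Kato \cite{BK} ask that it define
a de~Rham extension.  Flach \cite{Fl} proved that the two agree for
ordinary representations of $G_{\bbQ_p}$.  Pottharst \cite{P1}
observed that the quotient need only exist as a $(\vphi,\Ga)$-module.
His main theorem concerns a {\it triangulordinary} module $D$, with
filtration $F^*$, over a field $K$ with perfect residue field $k$.  It
says that $D$ is semistable, and that the two conditions agree provided
$-1$ is not a slope of $(D/F^1)_\st$.

For $K/\bbQ_p$ finite this comparison has since been refined; see
\cite{Be}, \cite[\S3]{P2}, and especially Pottharst--Xiao
\cite[\S\S2.2--2.3]{PX}.  The last paper needs only a {\it Panchishkin}
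submodule $F \subseteq D$, allows $D$ to be de~Rham, and gives formulas
that determine the dimension of the cokernel of $H^1(F) \to H^1_g(D)$.
These formulas rest on Tate duality and the Euler--Poincar\'e formula,
so they require $k$ to be finite.

In this paper we settle the comparison for Panchishkin objects over
every complete discretely valued field of mixed characteristic.  The
residue field may be imperfect, even with an infinite $p$-basis.  Such
fields arise, for example, on completing the function field of an
arithmetic scheme along a component of its special fiber.  The role of
$(\vphi,\Ga)$-modules is played by Galois-equivariant bundles on the
Fargues--Fontaine curve, which are the same thing when $k$ is perfect.

Our main result, Theorem \ref{thm-main}, expresses the quotient of the
two local conditions through the Frobenius invariants in a logarithmic
de~Rham cohomology group $\Hlog$.  It therefore gives a necessary and
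sufficient condition for equality.  For perfect $k$ the group $\Hlog$
is a twist of the cokernel of monodromy, and this accounts for
Pottharst's slope $-1$.  For imperfect $k$ the literal extension of his
theorem is false, and the quotient can have infinite dimension.  The
set of slopes that must be excluded is then exactly $[-1,0) \cap \bbQ$.
Ordinary representations never meet this set, so Flach's result holds
over every $K$.

The proof descends from a perfection of $K$.  This strategy is due to
Morita \cite{M1,M2}, who used it, for Galois representations and finite
$p$-bases, to detect the de~Rham property of Brinon \cite{Br2} and to
prove the $p$-adic monodromy theorem.  Ohkubo \cite{O} proved the
latter theorem for all $k$.  He also extended Hyodo's computation of
$H^1(G_K,\bbZ_p(n))$ to certain horizontal de~Rham representations, and
he pointed out that an ``$H^1_g=H^1_\st$'' theorem of Colmez fails for
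imperfect $k$, a phenomenon closely related to our interval of slopes.
Monodromy theorems for local systems have recently appeared in
\cite{DMY,Du}.  We need descent for non-\'etale objects, for arbitrary
$k$, and over $K$ itself, so we prove it in that form.  The technique
is the successive approximation of Tate and Sen, in the style of
\cite{Br1,Fa,AB}.  The modification of a de~Rham object to weight zero,
which we use throughout, is Berger's \cite{B1}.

In \S\ref{sect-review} we fix notation and list the facts that we take
from the literature.  The main theorem is stated in
\S\ref{sect-statement}.  The descent results occupy
\S\S\ref{sect-decomp}--\ref{sect-st}, and the comparison is proved in
\S\ref{sect-proof}.  We end by specializing to triangulordinary and
ordinary objects, and by giving the examples that show optimality.

\section{Review of equivariant bundles}\label{sect-review}

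Throughout, $K$ is a complete discretely valued field of characteristic
$0$ whose residue field $k$ has characteristic $p$.  Let $C$ be a
completed algebraic closure of $K$, let $\chi$ be the cyclotomic
character, and let $L=\wh{K^{\mathrm{unr}}}$, so that $G_L$ is the
inertia subgroup of $G_K$.  As in \cite{P1}, $\bbQ_p(1)$ has
Hodge--Tate weight $+1$ and crystalline slope $-1$.

\subsection{Fields and rings}\label{sect-rings}

{\it Fields.}  See \cite[\S1]{O} for this material.  Choose a Cohen
subfield $K_0 \subseteq K$, so that $K_0$ has uniformizer $p$ and
$K/K_0$ is finite and totally ramified.  Choose lifts $(T_i)_{i \in J}$
in $\calO_{K_0}$ of a $p$-basis of $k$, and compatible $p$-power roots
of them.  The set $J$ is empty exactly when $k$ is perfect.  For $L$ we
use $L_0=\wh{K_0^{\mathrm{unr}}}$ and the same $T_i$.

The ring $\calO_{K_0}$ is $p$-adically formally \'etale over
$\bbZ[T_i]_{i \in J}$.  It thus has a Frobenius lift with
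$\vphi(T_i)=T_i^p$, and commuting derivations $\partial_i =
T_i\,\partial/\partial T_i$.  For each $x$ one has $\partial_ix \to 0$
along the cofinite filter on $J$, so $\partial_c=\sum c_i\partial_i$
makes sense for $c \in \bbZ_p^J$.  The common kernel of the
$\partial_i$ on $K_0$ is $W(k^{p^\infty})[1/p]$, where $k^{p^\infty} =
\bigcap_n k^{p^n}$.

For a bounded family $n=(n_i)_{i \in J}$ of nonnegative integers, let
$P_n$ be the completion of $K_0(T_i^{1/p^{n_i}} : i \in J)$.  A single
integer $n$ stands for a constant family.  The completion $P$ of
$\bigcup P_n$ is $W(k^{1/p^\infty})[1/p]$, and $\vphi^n(P_n)=K_0$ for
integers $n$.  Let $\calA_n$ be the set of finitely supported families
$a$ with $a_i \in \bbZ[1/p] \cap [0,p^{-n_i})$.  The monomials $T^a$,
for $a \in \calA_n$, are an orthonormal basis of $P$ over $P_n$.  We
put $K^\pf=K \otimes_{K_0} P$.  This is a field with perfect residue
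field, and $G_{K^\pf} \subseteq G_K$.

Let $H=G_{P(\mu_{p^\infty})}$.  Kummer theory gives $G_{K_0}/H=\Delta
\rtimes \Ga$, where
\[
\Ga=G_P/H \cong \bbZ_p^\times, \qquad
\Delta=\{\tau_c \mid c \in \bbZ_p^J\}, \qquad
\ga\tau_c\ga^{-1}=\tau_{\chi(\ga)c}.
\]
We write the image of $g \in G_{K_0}$ as $\tau_{c(g)}\ga$, and we let
$\Delta_n=\prod p^{n_i}\bbZ_p \subseteq \Delta$.  The phrase ``for
sufficiently divisible $c$'' means ``for all $c \in p^m\bbZ_p^J$, for
some $m$''.

{\it Period rings.}  See \cite{FF,KL}.  In $\Ainf=W(\calO_C^\flat)$,
with $\ep=(1,\zeta_p,\ldots)$, we put
\[
z=[\ep-1], \qquad \pi=[\ep]-1, \qquad u=[\ep]^{1/p}-1, \qquad
\xi=\pi/u,
\]
and we write $t=\log[\ep]$.  Normalize the valuation of $C^\flat$ by
$v(\ep-1)=1$.  For $0<\rho<1$ there is a multiplicative norm $|\sum
p^n[x_n]|_\rho=\max p^{-n}\rho^{v(x_n)}$ on $\Ainf[1/pz]$.  For a
compact interval $I \subset (0,1)$ with endpoints in $p^\bbQ$, the
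completion $B_I$ for $\sup_{\rho \in I}|\cdot|_\rho$ is a principal
ideal domain, and $\vphi \colon B_I \xrightarrow{\sim} B_{I^{1/p}}$.
We call $I$ {\it long} if it contains some $[\rho^{p^2},\rho]$.  The
elements $\pi$ and $\xi$ have norm $<1$ in every $B_I$.  The norms of
$\pi$ and $t$ tend to $0$ as $I$ approaches $0$, and $u$ is a unit when
$I$ is close to $1$.  We also adjoin a variable $\ell=\log z$, with
\[
\vphi(\ell)=p\ell, \qquad N=-d/d\ell, \qquad
g(\ell)=\ell+\log[g(\ep-1)/(\ep-1)].
\]
A choice of branch of the logarithm maps $\ell$ equivariantly into
$B_\dR^+$.

We embed $P$ in $\Ainf[1/p]$ by $T_i \mapsto [T_i^\flat]$, and extend
this to $K^\pf \subset B_\dR^+$.  The image of $P$ is fixed by $G_P$
but not by $\Delta$, since $\tau_c(T^a)=[\ep]^{\sum c_ia_i}T^a$.  In
general one has Taylor's formula
\begin{equation}\label{eqn-taylor}
\tau_c(x)=(1+\pi)^{\partial_c}x \in \calO_{P_n}[\![\pi]\!]
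\qquad (x \in \calO_{P_n},\ \tau_c \in \Delta_n).
\end{equation}
Indeed, formal \'etaleness gives a continuous homomorphism $\calO_{P_n}
\to \calO_{P_n}[\![\pi]\!]$ that lifts the identity and has the correct
values on the $T_i^{1/p^{n_i}}$, and uniqueness of such lifts
identifies it with both sides.  Consequently $\tau_c=\exp(t\partial_c)$
on $P_n \subset B_I$ for sufficiently divisible $c$.  This holds for
all $\tau_c \in \Delta_n$ if $\|\pi\| \leq p^{-2}$, and also in
$B_\dR^+$.

\subsection{Bundles, and the case of perfect residue field}
\label{sect-bundles}

A {\it $G_K$-bundle} $D$ is a compatible system of finite free
$B_I$-modules $D_I$, with semilinear bijections $\vphi \colon D_I \to
D_{I^{1/p}}$ and a commuting continuous semilinear action of $G_K$.
These are the equivariant vector bundles on the Fargues--Fontaine
curve.  We write $\one$ for the unit object, $H^1(D)=\Ext^1(\one,D)$,
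and $D_L$ for the restriction of $D$ to $G_L$.  A $p$-adic
representation $V$ gives the bundle $V \otimes \one$, whose $H^1$ is
$H^1(G_K,V)$.

The completion $\wh D$ of $D$ at $\xi=0$ is a free $B_\dR^+$-module.
Each $G_K$-stable lattice in $\wh D[1/t]$ is the completion of a unique
$G_K$-bundle agreeing with $D$ after inverting $t$.  We call that
bundle a {\it modification} of $D$.

For the rest of this subsection $k$ is {\it perfect}.  We use the
following known facts.
\begin{enumerate}
\item[(P1)] \cite{B3,FF} The category of $G_K$-bundles is equivalent to
  that of $(\vphi,\Ga_K)$-modules over the Robba ring, compatibly with
  $p$-adic Hodge theory.  For $I$ close to $1$, the module $D_I$ is a
  base change of the $(\vphi,\Ga_K)$-module, so it has a basis fixed by
  $G_{K(\mu_{p^\infty})}$.
\item[(P2)] \cite{T}, \cite[Ch.~10]{FF} One has $H^q(G_K,C(j))=0$ for
  $q=0,1$ and $j \neq 0$, and hence $H^q(G_K,t^jB_\dR^+)=0$ for $j \geq
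  1$.  If $D$ is de~Rham, then each stable lattice in $\wh D[1/t]$ has
  the form $\bigoplus_q t^{h_q}B_\dR^+v_q$ with the $v_q$ fixed by
  $G_K$.  For the lattice $\wh D$, the $h_q$ are the Hodge--Tate {\it
  weights} of $D$.  Moreover $D$ is de~Rham if $D_L$ is
  \cite[\S3.2]{P1}.
\item[(P3)] \cite{B1,B2}, \cite[Ch.~10]{FF} The functor $D \mapsto
  D_\st$ is exact on de~Rham bundles, and $(D_L)_\st=L_0 \otimes_{K_0}
  D_\st$.  If $E$ is de~Rham with all weights zero, then after a finite
  extension of $K$ one has $E_I[\ell]=B_I[\ell] \otimes_{K_0} E_\st$
  for all $I$, compatibly with $\vphi$, $N$ and $G_K$.
\end{enumerate}

We will need to recognize semistable periods on a single interval.

\begin{lem}\label{lem-inv}
If $k$ is perfect and $I$ is long, then $B_I[1/t,\ell]^{G_K}=K_0$.
Hence, for $E$ de~Rham with all weights zero,
$E_\st=E_I[\ell]^{G_K}=E_I[1/t,\ell]^{G_K}$.
\end{lem}

\begin{proof}
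First suppose only that $I \supseteq [\rho^p,\rho]$, and put
$S=B_I[1/t]^{G_K}$.  A power of $\vphi$, followed by completion at
$\xi=0$, embeds $S$ in $B_\dR^{G_K}=K$.  So $S$ is a totally ramified
finite extension of $K_0$, and each norm $|\cdot|_{\rho'}$ with $\rho'
\in I$ restricts to its absolute value.  For $0 \neq f \in B_I[1/t]$,
the function $\rho' \mapsto |f|_{\rho'}$ is piecewise of the form
$p^n(\rho')^q$ with $n \in \bbZ$.  It is constant for $f \in S$.  Thus
$|S^\times|=p^\bbZ$ and $S=K_0$.

Now let $I$ be long.  From an invariant of positive degree in $\ell$,
we get an invariant $\ell+b$ with $b \in B_I[1/t]$ by applying a power
of $N$ and scaling.  By the first paragraph, applied to $I \cap
I^{1/p}$, we have $\vphi b-pb \in K_0$.  As $\vphi-p$ is bijective on
$K_0$, we may assume that $\vphi b=pb$.  Then $b$ extends by Frobenius
to all intervals, so it lies in $B_{\mathrm{crys}}^{\vphi=p}$.  This
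contradicts $B_\st^{G_K}=K_0$.  The claim about $E$ follows from (P3).
\end{proof}

\subsection{$(\vphi,N,\nabla)$-modules}\label{sect-modules}

Let $k$ be arbitrary again.  It is convenient to treat monodromy as one
more component of a connection, so we put $J^+=J \sqcup \{*\}$ and
$\partial_*=0$.  A {\it $(\vphi,N,\nabla)$-module} is a
finite-dimensional $K_0$-vector space $M$, with a semilinear $\vphi$
whose image spans $M$, and commuting additive operators $(\nabla_i)_{i
\in J^+}$ such that
\[
\nabla_i(xm)=\partial_i(x)m+x\nabla_im, \qquad
\nabla_i\vphi=p\vphi\nabla_i, \qquad \nabla_im \to 0.
\]
We write $N=\nabla_*$, and $\nabla_c=\sum_{i \in J}c_i\nabla_i$ for $c
\in \bbZ_p^J$.  The operators $\nabla_i$ are uniformly bounded.  The
{\it slopes} of $M$ are those of the isocrystal $P \otimes_{K_0} M$.
We define
\[
\Hlog(M)=
\frac{\{(\omega_i)_{i \in J^+} \mid \omega_i \in M,\ \omega_i \to 0,\
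\nabla_i\omega_j=\nabla_j\omega_i\}}
{\{(\nabla_im)_{i \in J^+} \mid m \in M\}},
\]
with Frobenius $(\omega_i) \mapsto (p\vphi\omega_i)$.

Given an extension of the unit object $K_0$ by $M$, choose a lift $e$
of $1$, and put $\omega_i=\nabla_ie$ and $m=(\vphi-1)e$.  These data
determine the extension.  The only constraints are that $\omega$ define
a class in $\Hlog(M)$ and that $\nabla_im=(p\vphi-1)\omega_i$.  Hence
there is an exact sequence
\begin{equation}\label{eqn-ext}
0 \to M^\nabla/(\vphi-1) \to \Ext^1(K_0,M) \to \Hlog(M)^{\vphi=1}
\to 0,
\end{equation}
where $M^\nabla=\bigcap_{i \in J^+}\ker\nabla_i$.  The space $M^\nabla$
is a finite-dimensional isocrystal over $k^{p^\infty}$.  If $k$ is
separably closed then $k^{p^\infty}$ is algebraically closed, so the
first term of \eqref{eqn-ext} vanishes by Dieudonn\'e--Manin.

We attach to $M$ a $G_{K_0}$-bundle $\calE(M)$, and so by restriction a
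$G_K$-bundle, with $\calE(M)_I=(B_I[\ell] \otimes_{K_0} M)^{N=0}$.  For
$I$ close to $0$, the action is the semilinear extension of
\begin{equation}\label{eqn-action}
g(m)=\exp(t\nabla_{c(g)})m \qquad (m \in M).
\end{equation}
The series converges because $\|t\|$ is small.  It is compatible with
the action on $K_0$ by \eqref{eqn-taylor}, and it is an action because
$c(gg')=c(g)+\chi(g)c(g')$.  It commutes with $N$ and $\vphi$, and
Frobenius transports it to all $I$.

On any given $I$, formula \eqref{eqn-action} holds on $\vphi^j(M)$ for
$j \gg 0$, and this subset spans $M$ over $K_0$.  By the remarks after
\eqref{eqn-taylor}, the formula therefore holds on all of $M$ when
$c(g)$ is sufficiently divisible.  For the same reason it holds for all
$g$ in the completion $B_\dR^+ \otimes_{K_0} M$.

\section{Local theory}\label{sect-local}

\subsection{Panchishkin subbundles and their local conditions}
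\label{sect-statement}

We call a $G_K$-bundle $D$ {\it de~Rham} if its restriction to
$G_{K^\pf}$ is, and we define its weights through that restriction.  We
will see in \S\ref{sect-dR} that these notions are independent of all
choices.  For representations with $J$ finite, this is the usual
de~Rham property, by \cite{M1}.

To a de~Rham bundle $D$ we will attach the following objects, which are
the usual ones when $k$ is perfect.
\begin{itemize}
\item A filtered $K$-vector space $D_\dR$ with operators $(\nabla_i)_{i
  \in J}$, and a canonical modification $D^\circ$ with all weights zero
  (Proposition \ref{ppn-dR}).
\item A $(\vphi,N,\nabla)$-module $D_\st \subseteq D_\dR$, which
  represents the functor $M \mapsto \Hom_{G_K}(\calE(M),D^\circ)$
  (Proposition \ref{ppn-st}).  Its slopes are among the slopes of the
  usual module $(D|_{K^\pf})_\st$.
\end{itemize}
We call $D$ {\it semistable} if $\dim D_\st=\rank D$, and {\it
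crystalline} if in addition $N=0$.  We let $\Fil^0\Hlog(D_\st)$ consist
of the classes of those $\omega$ for which there is $v \in D_\dR$ with
\begin{equation}\label{eqn-fil}
\omega_i+\nabla_iv \in \Fil^{-1}D_\dR \qquad \text{for all } i \in J.
\end{equation}
This is no condition if $k$ is perfect, or if the weights of $D$ are
$\leq 1$.

For de~Rham $D$, the {\it Bloch--Kato condition} $H^1_g(D) \subseteq
H^1(D)$ consists of the de~Rham extensions $E$ of $\one$ by $D$.  For
such $E$, write $\wh E=\bigoplus t^{h_q}B_\dR^+v_q$ as in (P2).  Since
$\wh E \to B_\dR^+$ is onto, some $v_q$ with $h_q=0$ has nonzero image.
So $1$ has a $G_{K^\pf}$-fixed lift in $\wh E$.  In particular, for
perfect $k$ the group $H^1_g(D)$ is also the group $H^1_{g+}(D)$ of
\cite{P1}.

A $G_K$-stable subbundle $F \subseteq D$ is {\it Panchishkin} if $F$ is
de~Rham with weights $\geq 1$ and the bundle $D/F$ is de~Rham with
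weights $\leq 0$.  Its local condition is
\[
H^1_F(D)=\ker\left[H^1(D) \to H^1((D/F)_L)\right].
\]
Finally, put $\Sigma=\{-1\}$ if $k$ is perfect, and $\Sigma=[-1,0) \cap
\bbQ$ otherwise.

\begin{thm}\label{thm-main}
Let $K$ have arbitrary residue field.  Let $F$ be a Panchishkin
subbundle of a $G_K$-bundle $D$, and put $Q=D/F$.
\begin{enumerate}
\item The bundle $D$ is de~Rham, and it is semistable if $F$ and $Q$
  are.  One has $H^1_F(D) \subseteq H^1_g(D)$.
\item There is a natural isomorphism
\[
\frac{H^1_g(D)}{H^1_F(D)} \cong
\img\left[\left(\Fil^0\Hlog(D_\st)\right) \cap \Hlog(D_\st)^{\vphi=1}
\to \Hlog(L_0 \otimes_{K_0} Q_\st)\right].
\]
\item If no slope of $Q_\st$ lies in $\Sigma$, then
  $H^1_F(D)=H^1_g(D)$.
\item For every $K$, no element can be removed from $\Sigma$.  Namely,
  for each $s \in \Sigma$ there is a pair $(D,F)$, with $D$ coming from
  a crystalline representation of weights $0$ and $1$, such that
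  $Q_\st$ is pure of slope $s$ and $H^1_F(D) \neq H^1_g(D)$.  For $s
  \neq -1$ the quotient has infinite dimension over $\bbQ_p$.
\end{enumerate}
\end{thm}

Parts (1)--(3) are proved in \S\ref{sect-proof}, and part (4) in
\S\ref{sect-examples}.

\subsection{Decompletion}\label{sect-decomp}

Let $A^+ \subset \Ainf$ be the analogue of $\Ainf$ for the completion
of $\bbQ_p(\mu_{p^\infty})$.  In this subsection, $A$ is one of the
following Banach algebras.
\begin{enumerate}
\item[(a)] The closure of $A^+[1/pz]$ in $B_I$, for $I$ close to $1$.
\item[(b)] The ring $A^+[1/p]/\xi^j$, normed so that its unit ball is
  the image of $A^+[\xi/p^\nu]$, for integers $j,\nu \geq 1$.
\end{enumerate}
In both cases $\|\xi\|<1$ and $u$ is a unit.  Put $\kappa=\|u^{-1}\|$
and $\eta=p^{-2}\kappa^{-1}$.  In case (b), increasing $\nu$ does not
increase $\kappa$.

Let $\La=P \wh\otimes_{\bbQ_p} A$ and $\La_n=P_n \wh\otimes_{\bbQ_p}
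A$.  The tilt of $C^H$ is the completed perfection of
$k^{1/p^\infty}(\!(\ep-1)\!)$.  So $\La$ is $B_I^H$ in case (a), and is
$(B_\dR^+/t^j)^H$ in case (b).  The group $\Delta \rtimes \Ga$ acts on
$\La$ by isometries, and preserves each term of the orthogonal
decomposition
\[
\La=\wh\bigoplus_{a \in \calA_n}T^a\La_n.
\]
We write $x_a$ for the component of $x$ in $T^a\La_n$.

By \eqref{eqn-taylor}, each $\tau \in \Delta_n$ acts on $\La_n$ as
$1+\pi S$, for an $A$-linear operator $S$ with $\|S\| \leq 1$.  Given
$a \neq 0$, choose $i$ with $a_i \neq 0$.  Let $\sigma_a \in \Delta_n$
have $i$th coordinate $p^{n_i}$ and all other coordinates $0$, and put
$b=p^{n_i}a_i$.  As $b \notin \bbZ_p$, the element $[\ep]^b-1$ divides
$u$ in $A^+$.  On $T^a\La_n \cong \La_n$ we therefore have
\[
\sigma_a-1=([\ep]^b-1)+[\ep]^b\pi S=([\ep]^b-1)(1+\xi S'),
\qquad \|S'\| \leq 1.
\]
Hence
\begin{equation}\label{eqn-invert}
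\sigma_a-1 \text{ is invertible on } T^a\La_n, \text{ with inverse of
norm} \leq \kappa.
\end{equation}
This bound is uniform in $a$ and $n$, which is why $J$ may be infinite.

Call a continuous cocycle $U \colon \Delta_n \to \GL_r(\La)$ {\it
small} if $\|U_\tau-1\| \leq \eta$ for all $\tau$.  Any continuous
cocycle on $\Delta$ is small on some open $\Delta_n$, and so also on
$\Delta_m$ for all large integers $m$.

\begin{lem}\label{lem-decomp}
\begin{enumerate}
\item Let $U,U'$ be small cocycles on $\Delta_n$ with entries in
  $\La_n$.  If a matrix $X$ over $\La$ satisfies
  $U_\tau\tau(X)=XU'_\tau$ for all $\tau \in \Delta_n$, then $X$ has
  entries in $\La_n$.
\item Let $W$ be a finite free $\La$-module with a continuous
  semilinear action of $\Delta \rtimes \Ga$, having a basis on which
  $\Delta_n$ acts by a small cocycle.  Then $W$ has such a basis whose
  cocycle has entries in $\La_n$.  Its $\La_n$-span $W_n$ is
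  $\Ga$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each component $X_a$ satisfies the same equation as $X$, so
$\|(\sigma_a-1)X_a\| \leq \eta\|X_a\|$ for $a \neq 0$.  By
\eqref{eqn-invert} we get $\|X_a\| \leq p^{-2}\|X_a\|$, so $X_a=0$.

(2) Write $U_\tau=U_{\tau,0}+R_\tau$, where $U_{\tau,0}$ is the
component for $a=0$, and let $\delta=\sup\|R_\tau\| \leq \eta$.  Put
\[
Y=\sum_{a \neq 0}(1-\sigma_a)^{-1}R_{\sigma_a,a}.
\]
The $R_\tau$ form a compact set, so their components tend to $0$
uniformly in $\tau$.  Thus the sum converges, and $\|Y\| \leq
\kappa\delta$.  The relation $U_\sigma\sigma(U_\tau) =
U_\tau\tau(U_\sigma)$ gives
\[
(1-\sigma)R_\tau=(1-\tau)R_\sigma+O(\eta\delta),
\]
where $O(x)$ denotes a term of norm $\leq x$.  Take $\sigma=\sigma_a$
in the component $a$, and apply \eqref{eqn-invert}.  We get
$R_\tau=(1-\tau)Y+O(p^{-2}\delta)$, and therefore
\[
(1+Y)^{-1}U_\tau\,\tau(1+Y)=U_{\tau,0}+O(p^{-2}\delta).
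\]
The new cocycle is small, and its $\delta$ has shrunk by a factor of at
least $p^2$.  On iterating, the changes of basis converge and give the
required basis $e$.  For $\ga \in \Ga$, the basis $\ga e$ has the
cocycle $\tau \mapsto \ga(U_{\ga^{-1}\tau\ga})$, which is again small
with entries in $\La_n$.  By (1), $\ga e$ lies in $W_n$.
\end{proof}

We record two consequences in the setting of part (2).

First, $\Ga$ fixes the $T^a$ and preserves $W=\wh\bigoplus T^aW_n$.
Consider an eigenspace in $W$ for an open subgroup of $\Ga$ and a power
of $\chi$.  The components of an eigenvector are eigenvectors.  So {\it
if the eigenspace has finite dimension over $P$, its intersection with
$W_n$ is a $P_n$-form of it}.  In case (a) the same holds for
$W_n[\ell] \subseteq W[\ell]$.

Second, for $\tau \in \Delta_n$ the operator $\tau-1$ on $W_n$ has norm
at most $\max(\eta,\|\pi\|)<1$.  We may thus define commuting
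$A$-linear operators on $W_n$ by
\[
\Theta_c=p^{-m}\log\tau_{p^mc}=\lim_{m' \to \infty}
p^{-m'}(\tau_{p^{m'}c}-1) \qquad (c \in \bbZ_p^J,\ m \geq \max n_i).
\]
For each $w$, the map $c \mapsto \Theta_cw$ is linear and continuous.
By \eqref{eqn-taylor} and the group law,
\begin{equation}\label{eqn-theta}
\Theta_c(xw)=t\partial_c(x)w+x\Theta_cw \quad (x \in P_n), \qquad
\ga\Theta_c=\chi(\ga)\Theta_c\ga.
\end{equation}
One has $\tau_c=\exp\Theta_c$ for sufficiently divisible $c$, and for
all $\tau_c \in \Delta_n$ if $\|\pi\| \leq p^{-2}$.

\subsection{Descent of de~Rham periods}\label{sect-dR}

\begin{ppn}\label{ppn-dR}
Let $D$ be de~Rham.  Put $V=\wh D[1/t]^{G_{K^\pf}}$ and
$W^\circ=B_\dR^+V$.
\begin{enumerate}
\item The lattice $W^\circ$ is $G_K$-stable.  We write $D^\circ$ for
  the corresponding modification.
\item The elements of $V$ whose images in $W^\circ/t$ are $G_K$-fixed
  make up a $K$-form $D_\dR$ of $V$.  It has a unique integrable
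  connection $(\nabla_i)_{i \in J}$ such that
  $g(v)=\exp(t\nabla_{c(g)})v$ for all $g \in G_K$ and $v \in D_\dR$.
\item The rule $\Fil^j=D_\dR \cap t^jW$ is a bijection from the
  $G_K$-stable lattices $W \subset \wh D[1/t]$ to the finite
  filtrations of $D_\dR$ satisfying $\nabla_i\Fil^j \subseteq
  \Fil^{j-1}$.
\end{enumerate}
\end{ppn}

\begin{proof}
We first prove (1) and (2) for $K=K_0$.

(1) Let $W=\bigoplus t^{h_q}B_\dR^+v_q$ be a $G_K$-stable lattice,
where $(v_q)$ is a basis of $V$.  Let $h=\max h_q$, and let $Z
\subseteq W/t$ be the $C$-span of the $t^{h_q}v_q$ with $h_q=h$.  Apply
Lemma \ref{lem-decomp} to $(W/t)^H$, in case (b) with $j=1$ and with
$\Delta_n$ open.  The $\chi^h$-eigenvectors of $\Ga$ in the resulting
$\La_n$-module span $Z$.  By \eqref{eqn-theta}, $\Theta_c$ takes them
to $\chi^{h+1}$-eigenvectors, and these are zero by (P2).  Since
$\pi=0$ in $A$, it follows that $\Delta_n$ fixes them.

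So $Z$ is spanned by vectors on which an open subgroup of $G_K$ acts
through $\chi^h$.  By (P2) it contains every such vector.  Hence $Z$ is
$G_K$-stable, and so is its preimage $\bigoplus
t^{\min(h_q+1,h)}B_\dR^+v_q$ in $W$.  Starting from $\wh D$ and
repeating this step, we reach $t^hW^\circ$.

(2) The same argument for $W=W^\circ$ shows that $W^\circ/t$ is spanned
by vectors with open stabilizer.  By Hilbert's Theorem 90 it is spanned
by $G_K$-fixed vectors.  As $V \cong (W^\circ/t)^{G_P}$, the space
$D_\dR$ is a $K$-form of $V$.

Fix $j \geq 2$ and consider $W=(W^\circ/t^j)^H=\La \otimes_P V$.  The
cocycle of a basis of $D_\dR$ is congruent to $1$ modulo $\xi$.  For
large $\nu$ it is therefore small on all of $\Delta$, and $\|\pi\| \leq
p^{-2}$.  So Lemma \ref{lem-decomp} applies with $n=0$.  By (P2), the
eigenspaces of $\Ga$ in $W$ for the characters $1$ and $\chi$ are $V$
and $tV$.  Thus $V_0=V \cap W_0$ is a $K$-form of $V$, and $tV \cap
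W_0=tV_0$.  By \eqref{eqn-theta} we may write $\Theta_c=t\nabla_c$ on
$V_0$, and then $\tau_c=\exp(t\nabla_c)$ on $V_0$ for all $c$.  This
shows that $V_0 \subseteq D_\dR$, so the two are equal.  The operators
$\nabla_i$ are determined by the action modulo $t^2$, so they do not
depend on $j$.  The case $j=3$ shows that they commute.

For general $K$, consider $\Ind_{G_K}^{G_{K_0}}D$.  Since $K
\otimes_{K_0} P$ is a field, its restriction to $G_P$ is induced from
$G_{K^\pf}$.  So it is de~Rham, and the $G_K$-equivariant projection
$\Ind D \to D$ identifies its space $V$ with that of $D$.  This gives
(1), and an inclusion $(\Ind D)_\dR \subseteq D_\dR$.  The inclusion is
an equality because $C \otimes_K D_\dR$ injects into $W^\circ/t$.  This
gives (2).  Uniqueness holds because $G_K$ has open image in $\Delta
\rtimes \Ga$.  The Leibniz rule over $K$ follows from the formula for
$g$, applied to $D$ and to $\one$.

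(3) By (P2), the $G_{K^\pf}$-stable lattices correspond to filtrations
of $V$, through $W=\sum t^{-j}B_\dR^+\Fil^jV$.  Suppose that $W$ is
$G_K$-stable.  The image of $t^jW \cap W^\circ$ in $W^\circ/t=C
\otimes_K D_\dR$ is $C \otimes \Fil^jV$.  It is $G_K$-stable, so the
filtration is defined over $K$.  For $v \in \Fil^jD_\dR$, the vector
$t\nabla_iv$ is a limit of vectors $p^{-m}(g_m-1)v$ with $g_m \in G_K$.
It thus lies in $t^jW$, that is, $\nabla_iv \in \Fil^{j-1}$.  The
converse follows from the formula in (2).
\end{proof}

We filter $D_\dR$ using the lattice $\wh D$.  The functors $D \mapsto
D^\circ$ and $D \mapsto D_\dR$ are exact, since $D \mapsto V$ is.  By
\S\ref{sect-modules}, $\calE(M)$ is de~Rham of weight zero, and
$\calE(M)_\dR=K \otimes_{K_0} M$ with its given connection.

The proposition and (P2) show that $D$ is de~Rham if and only if $\wh
D[1/t]$ has a $G_K$-stable lattice whose reduction is spanned by
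$G_K$-fixed vectors.  Such a lattice must be $W^\circ$, and the weights
record its position relative to $\wh D$.  So these notions do not
depend on $K_0$ or the $T_i$.

\subsection{Descent of semistable periods}\label{sect-st}

\begin{ppn}\label{ppn-st}
For de~Rham $D$, the functor $M \mapsto \Hom_{G_K}(\calE(M),D^\circ)$
is represented by a $(\vphi,N,\nabla)$-module $D_\st$.  The functor $D
\mapsto D_\st$ is exact, one has $(D_L)_\st=L_0 \otimes_{K_0} D_\st$,
and $P \otimes_{K_0} D_\st$ injects into $(D|_{K^\pf})_\st$.
\end{ppn}

\begin{proof}
Put $E=D^\circ$.  Induction from $K$ to $K_0$ is exact and right
adjoint to restriction.  It commutes with passage to $P$ and to $L_0$,
because $K/K_0$ is totally ramified.  So we may assume that $K=K_0$.
Let
\[
M'=\bigcup_m\,(E|_{P(\mu_{p^m})})_\st.
\]
This is a finite-dimensional $(\vphi,N)$-module over $P$.  Let $G_m$ be
the subgroup of $G_K$ fixing $P_m(\mu_{p^m})$.  It is normal, and
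$G_K/G_m$ has finite exponent.

{\it Step 1: a connection.}  Take $I$ long and close to $1$.  By (P1),
$W=E_I^H$ is a free $\La$-module, in case (a).  Apply Lemma
\ref{lem-decomp} with $n$ a large integer.  By Lemma \ref{lem-inv},
$M'$ is the space of invariants of any small enough open subgroup of
$\Ga$, in $W[\ell]$ and also in $W[1/t,\ell]$.  Hence $M_n=M' \cap
W_n[\ell]$ is a $P_n$-form of $M'$, and it is stable under $N$.

Extend $\Theta_c$ to $W_n[\ell]$ coefficientwise.  For $y \in M_n$,
equation \eqref{eqn-theta} shows that $t^{-1}\Theta_cy$ is invariant,
so it lies in $M'$.  Its components for $a \neq 0$ are killed by $t$,
so it lies in $M_n$.  Thus $\nabla_c=t^{-1}\Theta_c$ defines commuting
operators $\nabla_i$ on $M_n$.  They commute with $N$, satisfy the
Leibniz rule, and tend to $0$ pointwise.  Extend them to $M_m=P_mM_n$,
for $m \geq n$, by the Leibniz rule.  By \eqref{eqn-taylor}, on each
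$M_m$ we have
\begin{equation}\label{eqn-exp}
\tau_c=\exp(t\nabla_c) \qquad \text{for sufficiently divisible } c.
\end{equation}

{\it Step 2: recognizing $\bigcup M_m$.}  Work over $I'=I \cap
I^{1/p}$.  Suppose that $y$ is a row of elements of $M'$, and that for
some $m$ the group $\Delta_m$ acts by $\tau y=yU'_\tau$, with $U'$ a
continuous cocycle having entries in $\La_m$.  We claim that $y$ lies
in $M_m$ once $m$ is large enough.

Let $x$ be a basis of $M_n$, and write $y=xX$ with $X$ over $P$.  By
\eqref{eqn-exp} we have $\tau x=xU_\tau$ on some $\Delta_m$, with $U$
over $\La_n$.  The vectors $x$ are independent over $B_{I'}[\ell]$ by
(P3), so $U_\tau\tau(X)=XU'_\tau$.  Enlarge $m$ until both cocycles are
small.  By Lemma \ref{lem-decomp}(1), $X$ has entries in $P \cap
\La_m=P_m$.

{\it Step 3: descent to $K_0$.}  Step 2 applies to $y=\vphi(x)$, with
$U'=\vphi(U)$.  So $M_m$ is $\vphi$-stable for some $m$.
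Differentiating $\tau_c\vphi=\vphi\tau_c$ and using $\vphi(t)=pt$, we
find that $\nabla_i\vphi=p\vphi\nabla_i$ on $M_m$.  Therefore
$M(E)=\vphi^m(M_m)$ is a $K_0$-form of $M'$, and it is a
$(\vphi,N,\nabla)$-module.

The inclusion of $M'$ among the periods of $E$ gives a map of bundles
$\iota \colon \calE(M(E)) \to E$.  For $m \gg 0$ it commutes with
$G_{P(\mu_{p^m})}$.  Comparing \eqref{eqn-action} with \eqref{eqn-exp},
we see that it commutes with $G_m$ for $m \gg 0$.

{\it Step 4: a universal property.}  We claim that, for every
$(\vphi,N,\nabla)$-module $M$, composition with $\iota$ is a bijection
\begin{equation}\label{eqn-univ}
\Hom(M,M(E)) \xrightarrow{\sim} \bigcup_m\Hom_{G_m}(\calE(M),E).
\end{equation}
An element of the right side induces a map of $(\vphi,N)$-modules $f
\colon P \otimes M \to M'$, and is determined by it.  Apply Step 2 to
the image of a basis of $M$.  We get $f(P_mM) \subseteq P_mM(E)$ for
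some $m$.  Applying $\vphi^m$ gives $f(M) \subseteq M(E)$.
Differentiating $f\tau_c=\tau_cf$ shows that $f$ commutes with the
$\nabla_i$.  This proves the claim.

{\it Step 5: invariants.}  The group $G_K$ acts on the right side of
\eqref{eqn-univ}, naturally in $M$.  By Yoneda's lemma it acts on
$M(E)$ by automorphisms.  The space $\Hom_{G_m}(\calE(M(E)),E)$
consists of maps of isocrystals, so it has finite dimension over
$\bbQ_p$.  The group $G_K/G_m$ acts continuously on it.  A compact
$p$-adic Lie group of finite exponent is finite, so an open subgroup
fixes $\iota$.  Thus $G_K$ acts on $M(E)$ through a finite quotient,
and the direct summand $D_\st=M(E)^{G_K}$ represents the desired
functor.  Its elements are fixed by $G_P$, which gives the asserted
injection.

By (P3), the formation of $M'$ is exact and commutes with passage from
$K$ to $L$.  The same then holds for $M(E)$, as one checks after
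extending scalars to the perfection.  Taking invariants under a finite
group is exact, and $G_L$ surjects onto $G_K/G_m$.  The remaining
claims follow.
\end{proof}

The universal map $\calE(D_\st) \to D^\circ$ gives an inclusion $D_\st
\subseteq D_\dR$ compatible with the $\nabla_i$ for $i \in J$.  Since
$\dim D_\st \leq \rank D$, we also have $\calE(M)_\st=M$.  In
particular $\one_\st=K_0$.

\subsection{Cohomology of Panchishkin bundles}\label{sect-proof}

The interval $[-1,0)$ enters through the following lemma.  The idea is
that a Frobenius-fixed vector over $P$ is approximated by vectors over
$P_n$ at a rate governed by the slopes, while differentiation on $P_n$
costs a factor $p^n$.

\begin{lem}\label{lem-slopes}
Let $M$ be a $(\vphi,N,\nabla)$-module with no slope in $[-1,0)$.  Then
every $x \in P \otimes_{K_0} M$ with $\vphi x=x$ lies in $M^\nabla$.
\end{lem}

\begin{proof}
Norm $P \otimes M$ using a basis of $M$, and write $x=\sum_{a \in
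\calA_0}T^am_a$ with $m_a \in M$.  Let $x_n \in P_n \otimes M$ be the
sum of the terms for which $p^na$ is integral.  Then $x_n \to x$.  As
$\vphi(T^aM) \subseteq T^{pa}M$, we have $\vphi x_{n+1}=x_n$.  Hence
\[
\vphi^{-n}(x_0-x)=x_n-x \to 0.
\]
The isocrystal $P \otimes M$ is the direct sum of its isoclinic parts.
On the part of slope $s$, the norm $\|\vphi^{-n}y\|$ lies between two
positive constant multiples of $p^{ns}\|y\|$.  So $x_0-x$ involves only
negative slopes, and by hypothesis these are $<-1$.  It follows that
$p^n\|x_n-x\| \to 0$.

Fix $i \in J$.  We have $\nabla_i(T^am)=T^a(a_i+\nabla_i)m$, so the
norm of $\nabla_i$ on $P_n \otimes M$ is at most a constant times
$p^n$.  Hence $\nabla_i(x_{n+1}-x_n) \to 0$, and $\nabla_ix_n$ has a
limit $w \in P \otimes M$.  From $\nabla_ix_n=p\vphi\nabla_ix_{n+1}$ we
get $w=p\vphi w$.  As $-1$ is not a slope, $w=0$.

Thus $(a_i+\nabla_i)m_a=0$ for all $i \in J$ and all $a$.  The
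$\nabla_i$ are uniformly bounded on $M$, so the $|a_i|_p$ are bounded
as $a$ ranges over the indices with $m_a \neq 0$.  Therefore $x=x_n$
for some $n$.  Then $x=\vphi^nx_n=x_0$ lies in $M$, and $\nabla_ix=0$.
Finally $Nx=p\vphi Nx$, so $Nx=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)--(3)]
(1) Over $K^\pf$, the class of the extension $\wh D$ of $\wh Q$ by $\wh
F$ lies in a sum of groups $H^1(G_{K^\pf},t^jB_\dR^+)$ with $j \geq 1$.
These vanish by (P2), so $D$ is de~Rham.  The claim about semistability
follows from the exactness in Proposition \ref{ppn-st}.

Let $E$ represent a class in $H^1_F(D)$.  Then $(E/F)_L \cong Q_L
\oplus \one$.  By (P2) over $K^\pf$, the bundle $E/F$ is de~Rham with
weights $\leq 0$.  So $F$ is Panchishkin in $E$, and $E$ is de~Rham by
what we have just shown.

(2) If $E$ is a de~Rham extension of $\one$ by $D$, then $E_\st$ is an
extension of $K_0$ by $D_\st$.  With \eqref{eqn-ext}, this defines a
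linear map
\[
r \colon H^1_g(D) \to \Hlog(D_\st)^{\vphi=1}.
\]
It is natural in $D$ and compatible with restriction to $L$.  We
determine its image, and then the kernel of its composite with the map
to $\Hlog(L_0 \otimes Q_\st)$.

Let $e \in E_\st$ lift $1$, so that $r(E)$ is the class of
$\omega=(\nabla_ie)$.  We saw in \S\ref{sect-statement} that $1$ has a
$G_{K^\pf}$-fixed lift in $\wh E$.  Since the filtration is defined
over $K$, it also has a lift $e+v \in \Fil^0E_\dR$, where $v \in
D_\dR$.  By Proposition \ref{ppn-dR}(3),
\[
\omega_i+\nabla_iv \in D_\dR \cap \Fil^{-1}E_\dR=\Fil^{-1}D_\dR
\qquad (i \in J).
\]
So $r(E)$ lies in $\Fil^0\Hlog(D_\st)$.

Conversely, let $\omega$ represent a $\vphi$-fixed class, and let $v$
satisfy \eqref{eqn-fil}.  By \eqref{eqn-ext} there is an extension
$M=D_\st \oplus K_0e$ with $\nabla_ie=\omega_i$ for $i \in J^+$.  Let
$E_1$ be the pushout of $\calE(M)$ along $\calE(D_\st) \to D^\circ$.
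It is de~Rham of weight zero, with $(E_1)_\dR=D_\dR \oplus Ke$ and
$(E_1)_\st=M$.  Filter $(E_1)_\dR$ by
\[
\Fil^j=\Fil^jD_\dR \oplus K(e+v) \quad (j \leq 0), \qquad
\Fil^j=\Fil^jD_\dR \quad (j>0).
\]
By \eqref{eqn-fil} we have $\nabla_i\Fil^j \subseteq \Fil^{j-1}$.  So
the lattice $\wh D \oplus B_\dR^+(e+v)$ is $G_K$-stable, by Proposition
\ref{ppn-dR}(3).  The corresponding modification $E$ of $E_1$ is a
de~Rham extension of $\one$ by $D$, and $r(E)$ is the class of
$\omega$.  Thus the image of $r$ is exactly the source of the map in
the statement.

Now let $E$ be any de~Rham extension, and put $E'=(E/F)_L$.  The image
of $r(E)$ in $\Hlog(L_0 \otimes Q_\st)$ is $r(E')$.  The residue field
of $L$ is separably closed, so by \eqref{eqn-ext} this class vanishes
if and only if $E'_\st$ splits.  That is certainly so when $E'$ splits.
Conversely, a splitting of $E'_\st$ gives a $G_L$-equivariant section
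$\one \to (E')^\circ$.  The weights of $E'$ are $\leq 0$, so
$(E')^\circ \subseteq E'$, and the section splits $E'$.  The kernel of
the composite is therefore $H^1_F(D)$, which proves (2).

(3) By (2), it is enough to show that $\Hlog(M)^{\vphi=1}=0$ for $M=L_0
\otimes Q_\st$.  If $k$ is perfect this group is $(M/NM)^{p\vphi=1}$,
which vanishes when $-1$ is not a slope.

Suppose that $k$ is imperfect, and let $M_1$ be an extension of $L_0$
by $M$.  It has no slope in $[-1,0)$.  The perfection of $L_0$ has
algebraically closed residue field, so by Dieudonn\'e--Manin the
element $1$ has a $\vphi$-fixed lift $x$ over that field.  By Lemma
\ref{lem-slopes}, applied over $L_0$, we have $x \in M_1^\nabla$.  So
$M_1$ splits, and \eqref{eqn-ext} gives the claim.
\end{proof}

\subsection{Comparison with triangulordinary and ordinary}
\label{sect-compare}

Following the reformulation in \cite[\S3.2]{P1}, call $D$ {\it
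triangulordinary} if it has a finite decreasing filtration $F^*$ by
$G_K$-stable subbundles, with each $\Gr_F^n$ crystalline and of the
single weight $n$.  Put $H^1_{\nabla\mathrm{ord}}(D)=H^1_{F^1}(D)$.

\begin{cor}
Over any $K$, a triangulordinary $D$ is semistable.  If no
$(\Gr_F^n)_\st$ with $n \leq 0$ has a slope in $\Sigma$, then
$H^1_{\nabla\mathrm{ord}}(D)=H^1_g(D)$.
\end{cor}

\begin{proof}
If $F^{n+1}$ is semistable, then $t^{-n}F^{n+1}$ is Panchishkin in
$t^{-n}F^n$.  So $F^n$ is semistable by Theorem \ref{thm-main}(1), and
the first claim follows by descending induction.  It applies also to
$F^1$ and $D/F^1$.  Hence $F^1$ is Panchishkin, and Theorem
\ref{thm-main}(3) gives the second claim.
\end{proof}

For perfect $k$ this is the comparison of \cite[Theorem 3.1]{P1}, since
slope $-1$ on $(\Gr_F^n)_\st$ means slope $n-1$ on the
$(\vphi,\Ga_K)$-module $\Gr_F^n$.  In that case $J$ is empty, and part
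(2) of our theorem takes the following form.  For finite $k$ it should
be compared with the dimension formulas of \cite[\S2.3]{PX}.

\begin{cor}\label{cor-perfect}
If $k$ is perfect and $F \subseteq D$ is Panchishkin, then
\[
H^1_g(D)/H^1_F(D) \cong
\img\left[(D_\st/ND_\st)^{\vphi=p^{-1}} \to Q_\st/NQ_\st\right].
\]
Thus $H^1_F(D)=H^1_g(D)$ if and only if every $x \in D_\st$ with
$(p\vphi-1)x \in ND_\st$ lies in $F_\st+ND_\st$.
\end{cor}

When $F$ comes from a subrepresentation, no slope hypothesis is needed.
This covers in particular Greenberg's ordinary representations.

\begin{cor}
Let $K$ be arbitrary, and let $V^+ \subseteq V$ be $p$-adic
representations of $G_K$.  Suppose that $V^+$ is de~Rham with weights
$\geq 1$ and that $V/V^+$ is de~Rham with weights $\leq 0$.  Then
\[
H^1_g(G_K,V)=\ker\left[H^1(G_K,V) \to H^1(G_L,V/V^+)\right].
\]
\end{cor}

\begin{proof}
Over a finite extension of $K^\pf$, the representation $V/V^+$ is
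semistable.  Its filtered module is weakly admissible with Hodge jumps
$\geq 0$, so its slopes are $\geq 0$.  Now apply Proposition
\ref{ppn-st} and Theorem \ref{thm-main}(3).
\end{proof}

\subsection{Examples}\label{sect-examples}

\begin{proof}[Proof of Theorem \ref{thm-main}(4)]
Write $s=-d/h$ in lowest terms, with $0<d \leq h$.  Consider the
$\vphi$-modules over $\bbQ_p$
\[
M^-=\bbQ_p[\vphi]/(\vphi^h-p^{-d}), \qquad
M^+=\bbQ_p[\vphi]/(\vphi^h+p^{d-h}).
\]
They are irreducible and not isomorphic.  Filter $M^+ \oplus M^-$ with
jumps in degrees $-1$ and $0$, taking for $\Fil^0$ the graph of a
linear isomorphism $M^- \to M^+$.  The Hodge and Newton numbers of the
sum are both $-h$.  Its only proper nonzero subobjects are $M^-$ and
$M^+$.  They have Hodge number $-h$, and Newton numbers $-d$ and $d-h$.
So the sum is weakly admissible, and by \cite{CF} it comes from a
crystalline representation of $G_{\bbQ_p}$.

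Let $D$ be the bundle of its pullback to $G_K$.  Then $D_\st=K_0
\otimes (M^+ \oplus M^-)$, with all the $\nabla_i$ zero on $M^\pm$.
The summand $M^+$ defines a subbundle $F$ of weight $1$, whose quotient
$Q$ has weight $0$.  So $D$ is triangulordinary, and $Q_\st=K_0 \otimes
M^-$ is pure of slope $s$.  Condition \eqref{eqn-fil} is empty here,
and $D_\st \to Q_\st$ is split.  By part (2), $H^1_g(D)/H^1_F(D)$ is
the image of
\[
\Hlog(K_0 \otimes M^-)^{\vphi=1} \to \Hlog(L_0 \otimes M^-).
\]
Fix $0 \neq v \in M^-$.  If $s=-1$, take $\omega_*=v$ and $\omega_i=0$
for $i \in J$.  This class is $\vphi$-fixed, and it is nonzero over
$L_0$ because $N=0$.

Now let $k$ be imperfect and $-1<s<0$.  Fix $i \in J$ and write
$T=T_i$.  Let $f \neq 0$ be any $\bbQ_p$-linear combination of the
$T^b$ with $b \geq 1$ prime to $p$.  Put
\[
\omega_i=\sum_{n \geq 0}(p\vphi)^n(\partial_i(f)v), \qquad
\omega_j=0 \quad (j \neq i).
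\]
The series converges because $s>-1$.  It involves only the variable
$T$, so $\omega$ defines a class in $\Hlog$.  That class is
$\vphi$-fixed, since $(1-p\vphi)\omega_j=\nabla_j(fv)$ for all $j \in
J^+$.

Suppose that $\omega=(\nabla_jy)$ for some $y \in L_0 \otimes M^-$.
Then $(1-\vphi)y-fv$ is killed by every $\nabla_j$.  As $1-\vphi$ is
surjective on $(L_0 \otimes M^-)^\nabla$, we may assume that
$(1-\vphi)y=fv$.  Because $s<0$, the only solution over the perfection
of $L_0$ is
\[
y=-\sum_{n \geq 1}f(T^{1/p^n})\,\vphi^{-n}(v).
\]
The $n$th term is nonzero, and its exponents have denominator exactly
$p^n$.  So $y \notin L_0 \otimes M^-$, a contradiction.  Thus the
infinite-dimensional space of polynomials $f$ injects into
$H^1_g(D)/H^1_F(D)$.
\end{proof}

\begin{exmp}[Modular forms]
Take $K=\bbQ_p$.  Let $D$ come from the homological representation of a
newform of weight $w \geq 2$ and level prime to $p$, whose Hecke
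polynomial at $p$ has distinct roots $\alpha,\beta$ in the coefficient
field.  Suppose that the $\alpha^{-1}$-eigenline of $D_\st$ is not
$\Fil^0$, so that it defines a Panchishkin subbundle $F$.  The theorem
of \cite{P1} excludes the case $v_p(\beta)=1$.

By Corollary \ref{cor-perfect}, or by the formulas of \cite{PX}, the
quotient $H^1_g(D)/H^1_F(D)$ is a line over the coefficient field if
$\beta=p$, and is zero otherwise.  Since $|\beta|=p^{(w-1)/2}$ by
Deligne's theorem, it can be nonzero only for $w=3$.  This does happen.
The newform $\eta(4z)^6$ of weight $3$ and level $16$ has Hecke
polynomial $X^2-p^2$ at every $p \equiv 3 \pmod 4$, and one may take
$\alpha=-p$.
\end{exmp}

\end{document}
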